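\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rmq}{Remark}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\boF}{\mathcal{F}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\VV}{\mathbf{V}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\qedfact}{\renewcommand{\qedsymbol}{$\Diamond$}}
\DeclareMathOperator{\supp}{supp}
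\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}

\title{Mixing rates and limit laws of analytic skew products on the
cylinder\footnote{\emph{keywords}: intermittency, neutral curve, partial
hyperbolicity, decay of correlations, stable laws.
\emph{2020 Mathematics Subject Classification:} 37A25, 37A50, 37D30, 60F05}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the mixing rates and the limit laws of all real analytic
partially hyperbolic skew products of the cylinder over $\omega\mapsto
d\omega$, with increasing fiber maps. The correlations of an ergodic
physical measure decay exponentially, or like a stretched exponential with a
rational exponent, or exactly like a power of $n$. The Birkhoff sums of any
smooth observable converge to a normal law or a stable law. Slow mixing is
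always caused by a curve of neutral points, and the exponents are computed
from the normal form along this curve. All the exponents allowed by the
classification occur.
\end{abstract}

\section{Introduction}

A neutral fixed point slows down an expanding map of the interval, and its
normal form gives the rate of mixing (\cite{LSV}, \cite{Sar}, \cite{Gou04}).
Gou\"ezel (\cite{Gou07}) replaced the fixed point by an invariant curve of a
skew product on the cylinder, and proved convergence to normal or stable
laws. Related models are studied in \cite{BB}, \cite{EMV} and \cite{LR}. In
these models the neutral set is given in advance, and every fiber map pushes
away from it. Orbits thus escape monotonically, as in dimension one. This
leaves two questions. What does a general neutral curve do, when the fiber
maps push sometimes towards it and sometimes away from it? Conversely, does
slow mixing force the existence of a neutral curve?

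We answer both questions for a whole class of maps, with no genericity
assumption. Let $d\geq2$ be an integer and $F(\omega)=d\omega$ on
$S^1=\mathbb{R}/\mathbb{Z}$. Consider on $S^1\times[0,1]$ a map
\begin{equation}\label{defT}
T(\omega,x)=(F\omega,f_\omega(x)).
\end{equation}
Our only assumptions are:
\begin{enumerate}
\item $(\omega,x)\mapsto f_\omega(x)$ is real analytic, with values in $[0,1]$.
\item $0<f_\omega'(x)<d$, i.e.\ the fiber maps are increasing and $T$ is
partially hyperbolic.
\end{enumerate}
This is the type of map studied by Kan (\cite{Kan}) and by Bonifant and
Milnor (\cite{BM}), but we do not require the boundary to be invariant.

An invariant probability measure $m$ is \emph{physical} if it is the limit of
the empirical measures of a set of points of positive Lebesgue measure. Let
$\norm{\cdot}$ be the Lipschitz norm, and set
\[
C_n(\phi,\psi)=\int\phi\cdot\psi\circ T^n\dd m-\int\phi\dd m\int\psi\dd m,
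\qquad
\rho_n=\sup_{\norm\phi,\norm\psi\leq1}|C_n(\phi,\psi)|.
\]
The following statement summarizes Theorems \ref{thm_cor}, \ref{thm_lim} and
\ref{thm_ex}.

\begin{thm*}
Let $m$ be an ergodic physical measure of $T$. Exactly one of the following
holds.
\begin{itemize}
\item $\rho_n\leq Ce^{-\delta n}$ for some $C,\delta>0$.
\item $e^{-Cn^\theta}\leq\rho_n\leq e^{-\delta n^\theta}$ for large $n$, for
some $C,\delta>0$ and a rational $\theta\in(0,1)$.
\item $\rho_n\sim An^{1-\beta}$ for some $A>0$ and $\beta>1$.
\end{itemize}
In the last two cases, the support of $m$ contains an invariant curve along
which $f'_\omega\equiv1$ after a rescaling of the fibers.

Let $\phi$ be $C^\infty$ with $\int\phi\dd m=0$, and
$S_n\phi=\sum_{j<n}\phi\circ T^j$. Then either $S_n\phi/\sqrt n$ converges to
a (possibly degenerate) normal law, or $S_n\phi/\sqrt{n\ln n}$ converges to a
nondegenerate normal law, or $S_n\phi/n^{1/\alpha}$ converges to a
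nondegenerate stable law of index $\alpha\in(1,2)$. The last two behaviors
require polynomial mixing, with $\beta\leq2$.

Every rational $\theta\in(0,1)$ and every real $\beta>1$ is realized by a map
$T$ for which $f_\omega(x)$ is a polynomial in $x$ and $\cos2\pi\omega$.
\end{thm*}

The exponents are explicit. Assume for instance that $m$ is not carried by
$\{x=0\}$, that this is the only invariant curve in its support, and that
$f_\omega(x)=x+a(\omega)x^2+O(x^3)$, where $a$ has zero average and is not a
coboundary. Then mixing is polynomial, with
\begin{equation}\label{schwarz}
\beta=\frac12+\frac1{6\sigma^2}\int_{S^1}Sf_\omega(0)\dd\omega,\qquad
\sigma^2=\int a^2+2\sum_{n\geq1}\int a\cdot a\circ F^n,
\end{equation}
where $S$ is the Schwarzian derivative. The reason is that $1/x$ behaves like
a Bessel process. In \cite{Gou07} the exponent is determined by an order of
tangency. Here it also depends on the coefficients, and on the correlations
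of the base.

Let us describe the closest results on skew products with invertible
one-dimensional fibers. Physical measures of generic systems are described in
\cite{KV} and \cite{VY}. For nongeneric systems over Axiom A diffeomorphisms,
Costa and Poletti (\cite{CP}) describe the limits of empirical measures.
Exponential mixing is known under hyperbolicity assumptions: for mostly
contracting diffeomorphisms (\cite{Dol}), for fibers which contract on
average over an exponentially mixing base (\cite{AB}), and for independent
random interval diffeomorphisms with positive exponents at the endpoints
(\cite{Czu}). These assumptions exclude neutral curves. To our knowledge, the
two slow regimes and the fact that the list is complete are new.

In Section \ref{sec_inv} we replace $T$ by a Markov chain on admissible
curves, in the spirit of \cite{Via} and \cite{Dol}, and we analyze the
invariant curves that bound the support of $m$. This chain preserves the
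order of curves. In Section \ref{sec_coup} we couple two copies of it by
making them exchange their order, so that no Lyapunov exponent has to be
estimated. This idea goes back to \cite{DF}, and was combined with Lyapunov
functions in \cite{BS}. The point here is that both hypotheses of the method
hold automatically. Section \ref{sec_exc} gives the exact tails of the
excursions near a neutral curve. It adapts to our deterministic setting the
test function method of Lamperti (\cite{Lam}; see \cite{HMW}, \cite{DKW} for
Markov chains, and \cite{CD} for a Bessel limit in a billiard). Sections
\ref{sec_cor} and \ref{sec_lim} deal with correlations and limit laws, and
Section \ref{sec_ex} with examples. Two general probabilistic lemmas are
proved in Appendix \ref{app}.

\begin{rmq}
Analyticity is only used in Lemma \ref{finite}, to exclude curves along which
$T$ is formally conjugate to the identity in the fibers. The results hold for
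any $C^\infty$ map without such a curve. On the other hand, we use the
linearity of $F$ and the monotonicity of $f_\omega$ throughout. In
particular, the maps of \cite{Gou07}, whose fiber maps are two-to-one and not
smooth, are not in our class.
\end{rmq}

The letters $C$ and $\delta$ denote large and small positive constants, which
may change from line to line. We write $E(X;B)$ for the expectation of
$X1_B$. A \emph{coboundary} is a function $u\circ F-u$ with $u$ Lipschitz,
normalized by $\int u=0$. We use two classical facts. First,
\begin{equation}\label{base}
\left|\int_0^1u\cdot v\circ F^n\right|\leq d^{-n}\Lip(u)\norm v_\infty
\quad\text{if }\int v=0 .
\end{equation}
Second, the variance $\sigma^2$ in \eqref{schwarz} is positive for any
Lipschitz function of zero average which is not a coboundary.

\section{Invariant measures}\label{sec_inv}

\subsection{Admissible curves}

Fix $\lambda\in[1,d)$ with $f'_\omega\leq\lambda$, and $D>0$ with
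$\norm{\partial_\omega f}_\infty+\lambda D\leq dD$.

\begin{defn}
An admissible curve is a $D$-Lipschitz function $\gamma:[0,1]\to[0,1]$. These
curves form a compact set $\boG$ for the uniform distance.
\end{defn}

For $0\leq j<d$, set $T_j\gamma(\omega)=f_{\omega'}(\gamma(\omega'))$ where
$\omega'=(\omega+j)/d$. The maps $T_j:\boG\to\boG$ are continuous, and they
preserve the pointwise relations $\leq$ and $<$. For a word $v=v_1\dots v_n$,
let $T_v=T_{v_n}\circ\dots\circ T_{v_1}$. The graph of $T_v\gamma$ is the
image under $T^n$ of the part of the graph of $\gamma$ lying over the
$d$-adic interval with digits $v$. Consequently,
\begin{equation}\label{zoom}
\text{if $\gamma<\gamma'$ at one point, then $T_v\gamma<T_v\gamma'$
everywhere for some word $v$.}
\end{equation}
We say that $\gamma$ is an \emph{invariant curve} if $T_j\gamma=\gamma$ for
all $j$. Then $\gamma(1)=T_0\gamma(1)=T_1\gamma(0)=\gamma(0)$, so that its
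graph is a closed $T$-invariant curve.

Let $a_1,a_2,\dots$ be independent uniform digits, independent of $\gamma_0$.
Then $\gamma_n=T_{a_n}\gamma_{n-1}$ is a Markov chain. We denote its Markov
operator by $P$, its law when $\gamma_0=\gamma$ by $\PP_\gamma$, and the
$\sigma$-algebra generated by the curves and digits up to time $n$ by
$\boF_n$. The point $\omega_n=\sum_{i\geq1}a_{n+i}d^{-i}$ is uniformly
distributed and independent of $\boF_n$, and
$\xx_n=(\omega_n,\gamma_n(\omega_n))$ is an orbit of $T$. For a function
$\phi$ on the cylinder, let
\[
\bar\phi(\gamma)=\int_0^1\phi(\omega,\gamma(\omega))\dd\omega,
\]
so that $E(\phi(\xx_n)|\boF_n)=\bar\phi(\gamma_n)$. A stationary probability
measure $\pi$ of the chain defines a $T$-invariant measure $m_\pi$, by
$\int\phi\dd m_\pi=\int\bar\phi\dd\pi$. The stationary chain will be indexed
by $\mathbb Z$, and $\PP$ will be its law.

If $\phi$ is Lipschitz, then
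\begin{equation}\label{approx}
|\phi(\xx_j)-E(\phi(\xx_j)|\boF_n)|\leq C\norm\phi d^{j-n}\qquad(j\leq n).
\end{equation}
Let $Z_j=\phi(\xx_j)-\bar\phi(\gamma_j)$, and
\[
D_n=\sum_{j\leq n}\bigl(E(Z_j|\boF_{n+1})-E(Z_j|\boF_n)\bigr),\qquad
O_n=\sum_{j<n}\bigl(Z_j-E(Z_j|\boF_n)\bigr).
\]
Both sequences are uniformly bounded by \eqref{approx}, the $D_n$ are
martingale differences, and we have Gordin's decomposition
\begin{equation}\label{gordin}
\phi(\xx_n)=\bar\phi(\gamma_n)+D_n+O_{n+1}-O_n .
\end{equation}
In particular, $\phi(\xx_n)$ and $\bar\phi(\gamma_n)$ have almost surely the
same asymptotic averages. Hence $m_\pi$ is ergodic when $\pi$ is.

\begin{prop}
Any ergodic physical measure $m$ is equal to $m_\pi$ for an ergodic
stationary measure $\pi$.
\end{prop}
\begin{proof}
By Fubini's theorem, there is a constant curve $\gamma_0$ for which the
empirical measures of $(\xx_n)$ tend to $m$ with positive probability. Almost
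surely, every limit point of the empirical measures of $(\gamma_n)$ is
stationary (Breiman's argument: apply the law of large numbers to the
martingale differences $u(\gamma_{n+1})-Pu(\gamma_n)$, for $u$ continuous).
By \eqref{gordin}, $m=m_\pi$ for some stationary $\pi$. As $m$ is ergodic,
almost every ergodic component of $\pi$ has the same property.
\end{proof}

If $\pi$ is a Dirac mass, then $m$ is the lift of Lebesgue measure to an
invariant curve. Exponential mixing and the central limit theorem then follow
from the corresponding properties of $F$. \emph{We fix from now on an ergodic
stationary measure $\pi$ which is not a Dirac mass, and $m=m_\pi$.}

\begin{prop}\label{mixing}
The stationary process $(\gamma_n)$ is mixing.
\end{prop}
\begin{proof}
We use a classical argument for monotone cocycles. Let
$x_n=\gamma_n(\omega_n)$, and let $\mu_n$ be the lower median of the
conditional law of $x_n$ given $(a_j)_{j\in\mathbb Z}$. Since $f_{\omega_n}$
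is increasing, $\mu_{n+1}=f_{\omega_n}(\mu_n)$. The events $\{x_0>\mu_0\}$
and $\{x_0<\mu_0\}$ are therefore invariant, with probability at most $1/2$.
By ergodicity, $x_0=\mu_0$. Now $\omega_0$ is independent of
$(\gamma_0,(a_j)_{j\leq0})$. Thus, conditionally on $(a_j)_{j\leq0}$, the
variable $\gamma_0(\omega)$ is constant for almost every $\omega$, and for
every $\omega$ by continuity. The process $(\gamma_n)$ is thus a factor of a
Bernoulli shift.
\end{proof}

The support of $\pi$ is mapped into itself by each $T_j$, and is not a point.
By \eqref{zoom}, \emph{we can fix $\xi_1<\xi_2$ in $\supp\pi$}. Define
\[
\gamma^-(\omega)=\min_{\gamma\in\supp\pi}\gamma(\omega),\qquad
\gamma^+(\omega)=\max_{\gamma\in\supp\pi}\gamma(\omega).
\]
These admissible curves are the lower and upper boundaries of $\supp m$. They
satisfy $\gamma^-<\gamma^+$, $T_j\gamma^-\geq\gamma^-$ and
$T_j\gamma^+\leq\gamma^+$.

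\begin{defn}
A wall of $m$ is one of the curves $\gamma^\pm$ which is invariant.
\end{defn}

By ergodicity, $m$ lives on one side of any invariant curve, and gives it
zero measure. The walls are thus exactly the invariant curves contained in
$\supp m$.

\subsection{The normal form along a wall}\label{par_normal}

Let $W$ be a wall, and let $t\geq0$ be the vertical distance to $W$, on the
side of $m$. Call a function of $(\omega,t)\in S^1\times[0,t_0]$
\emph{regular} if it is $C^\infty$ in $t$, and if it is Lipschitz in
$(\omega,t)$ together with all its $t$-derivatives. For small $t_0$, the
fiber maps are given in the coordinate $t$ by a regular function
$h_\omega(t)$, with $h_\omega(0)=0$. We construct an integer $k$ and a
regular coordinate $z$.

If $\ln h'_\omega(0)$ is not a coboundary, set $k=0$ and $z=t$. Otherwise,
write it as $u\circ F-u$. In the coordinate $z=e^{-u(\omega)}t$, the fiber
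maps have the form
\begin{equation}\label{nf}
z\mapsto z+a(\omega)z^{k+1}+O(z^{k+2})
\end{equation}
with $k=1$. If $a=u\circ F-u$ is a coboundary, we replace $z$ by
$z-u(\omega)z^{k+1}$, and obtain \eqref{nf} with $k+1$ instead of $k$. We
stop as soon as $a$ is not a coboundary.

\begin{lem}\label{finite}
This process stops.
\end{lem}
\begin{proof}
Write $f^n_\omega=f_{F^{n-1}\omega}\circ\dots\circ f_\omega$. If the process
does not stop and $F^n\omega=\omega$, then $f^n_\omega$ is infinitely tangent
to the identity at the wall, hence equal to the identity. However, the chain
can go from any neighborhood of $\xi_2$ to any neighborhood of $\xi_1$. Thus
$T_v\gamma<\gamma$ for some $\gamma$ and some word $v$, of length $n$ say. At
the periodic point $\omega$ with digits $vvv\dots$, this reads
$f_\omega^n(\gamma(\omega))<\gamma(\omega)$, a contradiction.
\end{proof}

Set $y=z^{-k}$ and $\eta=1/k$ if $k\geq1$. Set $y=-\ln z$ and $\eta=1$ if
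$k=0$. In both cases, the fiber maps become
\begin{equation}\label{ymap}
y\mapsto y+b(\omega,y),\qquad b=b_0(\omega)+b_1(\omega)z+\dots+
b_k(\omega)z^k+O(z^{k+1}),
\end{equation}
where $b$ is a regular function of $(\omega,z)$, and $b_0$ is not a
coboundary. Note that $\partial_yb=O(y^{-1-\eta})$.

\begin{defn}\label{type}
If $k\geq1$, let $j$ be the first index $<k$ with $\int b_j\neq0$, or $j=k$
if there is none. Set $\kappa=j/k$ and $c=-\int b_j$. If $k=0$, set
$c=-\int b_0$, and let $\kappa=0$ if $c\neq0$, $\kappa=1$ if $c=0$.

When $\kappa>0$, we have $\int b_0=0$, and we set
$\sigma^2=\int b_0^2+2\sum_{n\geq1}\int b_0\cdot b_0\circ F^n>0$. When
$\kappa=1$, we say that $W$ is a Bessel wall, with exponent
$\beta=\frac12+\frac c{\sigma^2}$.
\end{defn}

In all cases, $\int b(\omega,y)\dd\omega=-cy^{-\kappa}+O(y^{-\kappa-\eta})$.
We add a subscript $W$ to these quantities when necessary. If
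$f_\omega(x)=x+ax^2+\tilde ax^3+O(x^4)$ and $k=1$, then $b_0=-a$ and
$b_1=a^2-\tilde a=-Sf_\omega(0)/6$, which explains \eqref{schwarz}.

\subsection{The height of a curve}

Fix a large number $y_*$. Let $Y=\max(y,y_*)$ near each wall, and $Y=y_*$
elsewhere. This function is defined on the side of the walls which carries
$m$, and it is constant if there is no wall. It is Lipschitz on each set
$\{Y\leq R\}$. Moreover $|Y\circ T-Y|\leq C_0$ for some $C_0$, by
\eqref{ymap} and since $f'_\omega$ is bounded below.

Consider a curve $\gamma$ between $\gamma^-$ and $\gamma^+$ which does not
meet the walls. Let $L(\gamma)<\infty$ be the Lipschitz constant of
$Y_\gamma(\omega)=Y(\omega,\gamma(\omega))$. At points where
$Y_{T_j\gamma}\leq y_*+C_0$, the local Lipschitz constant of $Y_{T_j\gamma}$
is bounded, because $T_j\gamma$ is admissible. At the other points we can use
\eqref{ymap}, with $|\partial_yb|\leq1/2$. Since $d\geq2$, we get
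\[
L(T_j\gamma)\leq\tfrac34L(\gamma)+C.
\]
Let $D_1=5C$, and let $\boS$ be the set of such curves with
$L(\gamma)\leq D_1$. It is preserved by the $T_j$.

If $\gamma^-\leq\gamma_0\leq\gamma^+$ and $\xx_0$ is not on a wall, then
$\gamma_n$ eventually avoids the walls, hence eventually belongs to $\boS$.
By stationarity, $\pi(\boS)=1$. \emph{From now on, $\boS$ is the state space
of the chain.}

The \emph{height} of $\gamma\in\boS$ is $y(\gamma)=\int Y_\gamma$. We write
$y_n=y(\gamma_n)$. With $C_1=C_0+D_1$, we have
\[
|Y_\gamma-y(\gamma)|\leq D_1,\qquad |y_{n+1}-y_n|\leq C_1 .
\]
A curve of large height lies entirely in a small neighborhood of one wall. We
say that it is \emph{near} this wall. By definition of $\gamma^\pm$, the
curves near a given wall with height $>R$ have positive $\pi$-measure, for
every $R$.

The height has a good drift, but not a good variance, so we need a corrector.
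Let $W$ be a wall with $\kappa>0$. For $\gamma$ near $W$ and $g$ of class
$C^3$, set
\[
w(\gamma)=\sum_{n\geq0}\int Y_\gamma\cdot b_0\circ F^n,\qquad
\hat g(\gamma)=\int g(Y_\gamma)+g''(y(\gamma))\,w(\gamma).
\]
The function $w$ is bounded, by \eqref{base}. Let $G_i$ be the supremum of
$|g^{(i)}|$ on $[y-C_1,y+C_1]$, where $y=y(\gamma)$. Then
$\hat g(\gamma)=g(y)+O(G_2)$.

\begin{lem}\label{generator}
Near any wall, as $y=y(\gamma)\to\infty$,
\begin{equation}\label{drift}
Py-y=-cy^{-\kappa}+O(y^{-\kappa-\eta}).
\end{equation}
If $\kappa>0$, set $\boL g=\frac{\sigma^2}2g''-cy^{-\kappa}g'$. Then,
uniformly in $g$,
\begin{equation}\label{gen}
P\hat g-\hat g=\boL g(y)+O\bigl(y^{-\kappa-\eta}G_1+y^{-\eta}G_2+G_3\bigr).
\end{equation}
\end{lem}
\begin{proof}
Let $B(\omega)=b(\omega,Y_\gamma(\omega))$. Then $Py-y=\int B$. Replacing
$Y_\gamma$ by $y$ in this integral costs $O(y^{-1-\eta})$, whence
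\eqref{drift}.

Assume $\kappa>0$, and note that $B-b_0$ has Lipschitz norm $O(y^{-\eta})$.
The first term of $\hat g$ contributes
$\int\bigl(g(Y_\gamma+B)-g(Y_\gamma)\bigr)$ to $P\hat g-\hat g$. By Taylor's
formula at $y$, and since $\int b_0=0$, this equals
\[
g'(y)\int B+g''(y)\left(\int Y_\gamma b_0+\frac12\int b_0^2
+O(y^{-\eta})\right)+O(G_3).
\]
The second term contributes $g''(y)(Pw-w)+O(G_3)$. We have
$Pw(\gamma)=\sum_{n\geq1}\int(Y_\gamma+B)\cdot b_0\circ F^n$. Thus, by
\eqref{base},
\[
Pw-w=-\int Y_\gamma b_0+\sum_{n\geq1}\int b_0\cdot b_0\circ F^n+O(y^{-\eta}).
\]
The terms $\int Y_\gamma b_0$ cancel, and \eqref{gen} follows.
\end{proof}

At a Bessel wall, $\boL g=\frac{\sigma^2}2\bigl(g''+(1-2\beta)g'/y\bigr)$.
For $g(y)=y^q$, we obtain
\begin{equation}\label{power}
P\hat g-\hat g=\frac{\sigma^2}2q(q-2\beta)y^{q-2}+O(y^{q-2-\eta}),
\end{equation}
uniformly for bounded $q$.

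\subsection{Walls are repelling}

\emph{We fix a large constant $R_0$}, on which finitely many conditions will
be imposed. Set
\[
K=\{y\leq R_0\},\quad \tau=\inf\{n\geq0:\gamma_n\in K\},\quad
\tau_R=\inf\{n\geq0:y_n\geq R\}.
\]
We have $\pi(K)>0$, and each excursion outside $K$ stays near a single wall.
If $\tau^+\geq1$ is the first return time to $K$, Kac's formula reads
\begin{equation}\label{kac}
\pi(B)=\int_KE_\gamma\bigl(\#\{0\leq n<\tau^+:\gamma_n\in B\}\bigr)
\dd\pi(\gamma).
\end{equation}
It implies that $E_\gamma\tau<\infty$ for $\pi$-almost every $\gamma$. It
also implies that excursions reach any given height near any given wall with
positive probability.

\begin{prop}\label{repel}
A wall with $\kappa<1$ satisfies $c>0$. A Bessel wall satisfies $\beta>1$.
\end{prop}
\begin{proof}
Choose $\gamma$ near the wall, of very large height, with
$E_\gamma\tau<\infty$. If $\kappa<1$ and $c<0$, then $y_{n\wedge\tau}$ is a
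submartingale with bounded increments, by \eqref{drift}. Hence
$y(\gamma)\leq R_0$, which is absurd.

Assume that $\kappa=1$ and $\beta\leq1$, and let $g(y)=y^2-y^{2-\eta/2}$. By
\eqref{power}, $P\hat g\geq\hat g$ outside $K$. (The main term comes from
$y^2$ if $\beta<1$, and from $-y^{2-\eta/2}$ if $\beta=1$.) Let
$g_R(y)=g(y)\chi(y/R)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. By \eqref{gen},
$P\hat g_R-\hat g_R\geq-C1_{y\geq R/2}$ outside $K$, uniformly in large $R$.
Since $\hat g_R$ is bounded,
\[
E_\gamma\hat g(\gamma_\tau)-\hat g(\gamma)\geq
-CE_\gamma\bigl(\#\{n<\tau:y_n\geq R/2\}\bigr).
\]
The right side tends to $0$ when $R\to\infty$, by dominated convergence. This
is impossible when $y(\gamma)$ is large.
\end{proof}

A Bessel wall with $k=0$ would have $\beta=1/2$. Hence \emph{a wall with
$\kappa>0$ has $k\geq1$: it is a curve of neutral points} in the coordinate
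$z$.

Let $\kappa_*$ be the largest $\kappa$ among the walls, with $\kappa_*=0$ if
there is no wall. If $\kappa_*<1$, set
\[
\theta=\frac{1-\kappa_*}{1+\kappa_*},\qquad
\Phi(v)=\frac v{(\ln v)^{2\kappa_*/(1-\kappa_*)}} .
\]
If $\kappa_*=1$, let $\beta_*$ be the smallest exponent of a Bessel wall. Fix
$p$ with $\max(1,\beta_*-1)<p<\beta_*$, and set $\Phi(v)=v^{1-1/p}$. In both
cases, $\Phi$ is increasing and concave on some interval $[v_0,\infty)$.

\begin{prop}\label{lyap}
There is a function $V:\boS\to[v_0,\infty)$, bounded on sets of bounded
height and tending to infinity with the height, such that
$PV\leq V-\delta\Phi(V)$ outside $K$. Moreover, $\int\Phi(V)\dd\pi<\infty$.
\end{prop}
\begin{proof}
If $\kappa_*<1$, take $V=\max(v_0,\exp(\epsilon y^{1-\kappa_*}))$. Near a
wall, \eqref{drift} and Taylor's formula give
\[
PV-V\leq\Bigl(-\tfrac12c\epsilon(1-\kappa_*)y^{-\kappa-\kappa_*}
+C\epsilon^2y^{-2\kappa_*}\Bigr)V\leq-\delta y^{-2\kappa_*}V
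\]
if $\epsilon$ is small, as required.

If $\kappa_*=1$, let $g(y)=y^{2p}$. Take $V=\max(v_0,\hat g)$ near Bessel
walls, and $V=\max(v_0,g(y))$ elsewhere. Then $PV-V\leq-\delta y^{2p-2}$
outside $K$, by \eqref{power} in the first case and by \eqref{drift} in the
second one.

Finally, $PV\leq V-\delta\Phi(V)+C$ everywhere. Hence
$\frac1n\sum_{j<n}P^j\Phi(V)\leq C(1+V/n)$, and the ergodic theorem gives the
integrability of $\Phi(V)$.
\end{proof}

The first computation can be made near any single wall with $\kappa<1$, with
$\kappa$ instead of $\kappa_*$. Lemma \ref{lem_drift} then shows that, near
such a wall,
\begin{equation}\label{short}
\PP_\gamma(\tau>n)\leq C\exp\bigl(-\delta n^{(1-\kappa)/(1+\kappa)}\bigr)
\qquad\text{if }y(\gamma)\leq R_0+C_1 .
\end{equation}

\section{Coupling}\label{sec_coup}

\begin{lem}\label{swap}
For every $R$, there are words $v$ and $v'$ of the same length such that
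$T_v\gamma\leq T_{v'}\gamma'$ for all $\gamma,\gamma'\in\boS$ of height at
most $R$.
\end{lem}
\begin{proof}
We first find a word $u^-$ and a set $B^-$ with $\pi(B^-)>0$, such that
$T_{u^-}\gamma'\geq\xi$ whenever $\xi\in B^-$ and $y(\gamma')\leq R$.

If $\gamma^-$ is a wall, take the empty word, and for $B^-$ the curves of
very large height near $\gamma^-$. Otherwise, $T_j\gamma^->\gamma^-$ at some
point, for some $j$. At this point, $\gamma^-$ coincides with a curve
$\xi_0\in\supp\pi$. By \eqref{zoom}, $T_uT_j\gamma^->T_u\xi_0$ for some word
$u$. The open set $B^-=\{\xi<T_uT_j\gamma^-\}$ meets $\supp\pi$, and we take
$u^-=ju$.

Construct $u^+$ and $B^+$ symmetrically, and let $\xi_*=(\xi_1+\xi_2)/2$. The
sets $\{\xi>\xi_*\}$ and $\{\xi<\xi_*\}$ have positive measure. By
Proposition \ref{mixing}, for every large $n$, some word of length $n$ maps a
curve of $B^-$ above $\xi_*$, and some word of length $n$ maps a curve of
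$B^+$ below $\xi_*$. Appending such words to $u^-$ and $u^+$, we get words
$v'$ and $v$ of the same length, with $T_v\gamma<\xi_*<T_{v'}\gamma'$.
\end{proof}

\begin{thm}\label{thm_coup}
Let $r(n)=e^{\delta n^\theta}$, with $\delta$ small enough, if $\kappa_*<1$.
Let $r(n)=n^p$ if $\kappa_*=1$. For any Lipschitz function $\phi$, any
$\gamma,\gamma'\in\boS$ and any $n\geq1$,
\[
|P^n\bar\phi(\gamma)-P^n\bar\phi(\gamma')|\leq
C\norm\phi\min\left(1,\frac{V(\gamma)+V(\gamma')}{r(n)}\right).
\]
\end{thm}
\begin{proof}
Write $\VV=V(\gamma)+V(\gamma')$. By Proposition \ref{lyap}, there is $L$
such that, when $\VV>L$, one step of the two chains decreases the expectation
of $\VV$ by at least $\delta\Phi(\VV)$. The heights are bounded on
$\{\VV\leq L\}$. Let $v,v'$ be the corresponding words of Lemma \ref{swap},
and $N$ their length.

We move the pair of curves as follows. If $\VV>L$, we apply the same random
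digit to both. If $\VV\leq L$, we draw a uniform word of length $N$ and apply
it to $\gamma$. We apply the same word to $\gamma'$, except that $v$ and $v'$
are exchanged. We declare a success if the word drawn is $v$, and from then
on we always use common digits. Each curve follows the Markov chain, and
$\gamma_n\leq\gamma'_n$ after the time $\tau_s$ of the success.

After a move of the second kind, $\VV$ is bounded by some $L'$. Set
$X=\VV+d^N(L'+1)$ before the success, and $X=\VV$ afterwards. A move of the
second kind starts from a bounded value of $X$, and decreases its expectation
by at least $1$. Hence every move until the success decreases the expectation
of $X$ by at least $\delta\Phi(X)$, for a smaller $\delta$. Lemma
\ref{lem_drift} bounds the tail of the number of moves. Each move lasts at
most $N$ steps, so the probability that $\tau_s>n$ is at most $C\VV/r(n)$.

If $\phi$ is nondecreasing in $x$, we deduce that
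$P^n\bar\phi(\gamma)-P^n\bar\phi(\gamma')\leq C\norm\phi_\infty\VV/r(n)$. We
can exchange $\gamma$ and $\gamma'$. Finally, a general $\phi$ is the
difference of the nondecreasing functions $\phi+\norm\phi x$ and
$\norm\phi x$.
\end{proof}

Let $U=\{(\omega,x):\gamma^-(\omega)<x<\gamma^+(\omega)\}$.

\begin{cor}\label{sync}
For Lebesgue almost every $(\omega,x)\in U$ and $\pi$-almost every $\gamma$,
the series $\sum|f^n_\omega(x)-f^n_\omega(\gamma(\omega))|$ converges. In
particular, $m$ is physical.
\end{cor}
\begin{proof}
If $\gamma,\gamma'\in\boS$, then $\min(\gamma,\gamma')$ and
$\max(\gamma,\gamma')$ are in $\boS$. Theorem \ref{thm_coup} for these two
curves and $\phi=x$ shows that
$\sum_n|f^n_\omega(\gamma(\omega))-f^n_\omega(\gamma'(\omega))|$ is
integrable in $\omega$. For fixed $x$, the chain starting from
$\min(\gamma^+,\max(\gamma^-,x))$ eventually enters $\boS$ if
$(\omega_0,x)\in U$. We conclude with the Markov property.
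\end{proof}

\section{Asymptotic behavior of the excursions}\label{sec_exc}

In this section, $W$ is a Bessel wall, $\gamma\notin K$ is near $W$, and
$y=y(\gamma)$. Fix $s\in[0,1]$, and set
\[
J=\sum_{n<\tau}y_n^{-s},\qquad q=2-s,\qquad\alpha=\frac{2\beta}q,\qquad
\zeta=\frac2{q^2\sigma^2X},
\]
where the random variable $X$ has density $t^{\alpha-1}e^{-t}/\Gamma(\alpha)$
on $(0,\infty)$. For $s=0$, we have $J=\tau$ and $\alpha=\beta$.

\begin{thm}\label{thm_exc}
The following properties hold.
\begin{enumerate}
\item $\PP_\gamma(J>t)\leq Cy^{2\beta}t^{-\alpha}$.
\item $J/y^q$ converges in distribution to $\zeta$ when $y\to\infty$,
uniformly in $\gamma$.
\item There is a function $H$, independent of $s$, such that
\[
\lim_{t\to\infty}t^\alpha\PP_\gamma(J>t)=
\frac{H(\gamma)}{\Gamma(\alpha+1)}\left(\frac2{q^2\sigma^2}\right)^\alpha .
\]
\end{enumerate}
Moreover, if $H$ is extended by $0$ to the rest of $\boS$, the constant
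$H_W=\int_KPH\dd\pi$ is finite and positive.
\end{thm}

\begin{lem}\label{reach}
We have $\PP_\gamma(\tau_R<\tau)\leq C(y/R)^{2\beta}$, and
$R^{2\beta}\PP_\gamma(\tau_R<\tau)$ has a limit $H(\gamma)$ when
$R\to\infty$. Moreover, $H(\gamma)\geq1$ if $y$ is large.
\end{lem}
\begin{proof}
Let $g_0=y^{2\beta}$ and $g_\pm=y^{2\beta}\pm y^{2\beta-\eta/2}$. By
\eqref{power}, outside $K$,
\[
P\hat g_+-\hat g_+\leq-\delta y^{2\beta-2-\eta/2},\qquad
P\hat g_-\geq\hat g_-,\qquad |P\hat g_0-\hat g_0|\leq Cy^{2\beta-2-\eta}.
\]
The first inequality gives the upper bound, by optional stopping. It also
shows that $\sum_{n<\tau}y_n^{2\beta-2-\eta/2}$ is integrable. By the third
inequality, $E_\gamma\hat g_0(\gamma_{\tau\wedge\tau_R})$ therefore converges
when $R\to\infty$. The contribution of $\{\tau<\tau_R\}$ to this expectation
converges, and the remaining part is
$(1+o(1))R^{2\beta}\PP_\gamma(\tau_R<\tau)$. Hence $H$ exists. Finally, the
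second inequality gives $H\geq\hat g_--C$.
\end{proof}

Since $q\leq2<2\beta$, formula \eqref{power} shows that the corrected
function $y^q$ decreases on average by $\delta y^{-s}$ at each step outside
$K$. Hence
\begin{equation}\label{meanJ}
E_\gamma J\leq Cy^q .
\end{equation}

\begin{lem}\label{low}
Let $J_R=\sum_{n<\tau\wedge\tau_R}y_n^{-s}$, and let $l>\alpha$ be an
integer. Then $E_\gamma J_R^l\leq Cy^{2\beta}R^{ql-2\beta}$.
\end{lem}
\begin{proof}
By \eqref{meanJ}, $EJ_R\leq CR^q$ from any starting curve near $W$. Expanding
the power and using the Markov property, we get $EJ_R^l\leq l!(CR^q)^l$. Now
cut $J_R$ at the times $\tau_{2^i}$, for $2^i\leq R$. The piece starting at
$\tau_{2^i}$ vanishes unless $\tau_{2^i}<\tau$. By Lemma \ref{reach}, its
$l$-th moment is at most $Cy^{2\beta}2^{i(ql-2\beta)}$. Since $ql>2\beta$,
Minkowski's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exc}]
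We have $\PP_\gamma(J>t)\leq\PP_\gamma(\tau_R<\tau)+t^{-l}E_\gamma J_R^l$.
Taking $R=t^{1/q}$ gives the first point.

For the second point, fix $\mu>0$ and let $\Lambda(r)=E(e^{-\mu r^q\zeta})$.
We claim that
\begin{equation}\label{ode}
\boL\Lambda(r)=\mu r^{-s}\Lambda(r).
\end{equation}
Indeed, $\Lambda(r)=u(r^q)$, with $u(\varrho)=E(e^{-\nu\varrho/X})$ and
$\nu=2\mu/(q^2\sigma^2)$. A direct computation gives
$\boL\Lambda=\frac{q^2\sigma^2}2r^{-s}(\varrho u''+(1-\alpha)u')$. The
derivative of $t^{\alpha-1}e^{-t-\nu\varrho/t}$ has zero integral on
$(0,\infty)$, which means that $\varrho u''+(1-\alpha)u'=\nu u$. This proves
\eqref{ode}.

Let $R=y(\gamma)$ and $g=\Lambda(\cdot/R)$. For small $\epsilon>0$, let
$\tau'$ be the exit time of the height from $(\epsilon R,R/\epsilon)$. By
\eqref{gen} and \eqref{ode}, the increments of
\[
\exp\Bigl(-\mu R^{-q}\sum_{j<n}y_j^{-s}\Bigr)\hat g(\gamma_n)
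\]
have conditional expectation $O_\epsilon(R^{-2-\eta})$ before $\tau'$.
Moreover $E_\gamma\tau'\leq CR^2$, by \eqref{meanJ} with $s=0$. Writing
$J'=\sum_{n<\tau'}y_n^{-s}$, we obtain
\[
E_\gamma\bigl(e^{-\mu J'/R^q}\Lambda(y_{\tau'}/R)\bigr)
=\Lambda(1)+O_\epsilon(R^{-\eta}).
\]
The exit takes place at the top with probability at most
$C\epsilon^{2\beta}$. If it takes place at the bottom, then
$\Lambda(\epsilon)\leq\Lambda(y_{\tau'}/R)\leq1$, and the conditional
expectation of $J-J'$ is at most $C(\epsilon R)^q$. Letting $R\to\infty$ and
then $\epsilon\to0$, we get $E_\gamma(e^{-\mu J/R^q})\to\Lambda(1)$. This is
the second point.

For the third point, take $R=(\epsilon t)^{1/q}$ and $\epsilon'\in(0,1)$. Then
\begin{align*}
\PP_\gamma(\tau_R<\tau,\,J-J_R>t)&\leq\PP_\gamma(J>t)\\
&\leq\PP_\gamma(\tau_R<\tau,\,J-J_R>(1-\epsilon')t)
+\PP_\gamma(J_R>\epsilon't).
\end{align*}
We use the Markov property at time $\tau_R$, the second point, and the two
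lemmas. The limit points of $t^\alpha\PP_\gamma(J>t)$ thus lie between
\[
H(\gamma)\epsilon^{-\alpha}\,\PP\Bigl(\zeta>\frac1\epsilon\Bigr)
\quad\text{and}\quad
H(\gamma)\epsilon^{-\alpha}\,\PP\Bigl(\zeta>\frac{1-\epsilon'}\epsilon\Bigr)
+Cy^{2\beta}\frac{\epsilon^{l-\alpha}}{(\epsilon')^l}.
\]
As $\PP(X<u)\sim u^\alpha/\Gamma(\alpha+1)$ when $u\to0$, we conclude by
letting $\epsilon\to0$ and then $\epsilon'\to0$.

Finally, $H\leq Cy^{2\beta}$, so that $H_W$ is finite. For large $R_1$, Lemma
\ref{reach} and the Markov property give
$H(\gamma)\geq\PP_\gamma(\tau_{R_1}<\tau)$. Hence $H_W>0$ by \eqref{kac}.
\end{proof}

\section{Decay of correlations}\label{sec_cor}

For a Bessel wall $W$, set
\[
A_W=\frac{H_W}{(2\sigma_W^2)^{\beta_W}(\beta_W-1)\Gamma(\beta_W+1)},\qquad
I_W(\phi)=\bar\phi(W)-\int\phi\dd m .
\]

\begin{thm}\label{thm_cor}
The rate of mixing of $m$ is given by its walls, as follows.
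\begin{itemize}
\item If $\kappa_*=0$, and in particular if $\supp m$ contains no invariant
curve, then $\rho_n\leq Ce^{-\delta n}$.
\item If $0<\kappa_*<1$, then
$e^{-Cn^\theta}\leq\rho_n\leq e^{-\delta n^\theta}$ for large $n$, where
$\theta=\frac{1-\kappa_*}{1+\kappa_*}\in\mathbb Q$.
\item If $\kappa_*=1$, then, uniformly for $\norm\phi,\norm\psi\leq1$,
\[
n^{\beta_*-1}C_n(\phi,\psi)\to
\sum_{W:\,\beta_W=\beta_*}A_WI_W(\phi)I_W(\psi).
\]
\end{itemize}
\end{thm}

In the third case, the limit is positive if $\phi=\psi$ is the distance to a
wall of exponent $\beta_*$. Hence $\rho_n\sim An^{1-\beta_*}$ with $A>0$.

\subsection{The exponential and stretched exponential cases}

Assume $\kappa_*<1$. Take $\norm\phi,\norm\psi\leq1$ with $\int\psi\dd m=0$,
and let $l=\lfloor n/2\rfloor$. By \eqref{approx},
\[
|C_n(\phi,\psi)|\leq Cd^{-l}+\int|P^{n-l}\bar\psi|\dd\pi .
\]
We apply Theorem \ref{thm_coup}, with $\min(1,t)\leq\sqrt t$, and integrate
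with respect to $\pi\times\pi$. Since $\sqrt V\leq C\Phi(V)$ is integrable,
the last term is $O(r(n-l)^{-1/2})$. This proves the upper bounds.

For the lower bound, let $W$ be a wall with $\kappa=\kappa_*\in(0,1)$.

\emph{Fact: for large $R$, the curves near $W$ with height $\geq R$ have
$\pi$-measure at least $e^{-CR^{1-\kappa}}$.}
\begin{proof}
For $g=\exp(Ly^{1-\kappa})$, formula \eqref{gen} gives
\[
P\hat g-\hat g=\Bigl(\tfrac12\sigma^2L^2(1-\kappa)^2-cL(1-\kappa)+o(1)\Bigr)
y^{-2\kappa}g(y).
\]
We fix $L$ so large that this is positive outside $K$. Let $R_1$ be large. By
optional stopping, a curve near $W$ of height $\geq R_1$ satisfies
$\PP_\gamma(\tau_R<\tau)\geq\delta/g(R)$. Excursions reach such curves with
positive probability, and we conclude with \eqref{kac}. \qedfact
\end{proof}

Let $Y_W$ be equal to $Y$ near $W$, to $+\infty$ on $W$ and beyond it, and to
$y_*$ elsewhere. Set $R=(4cn)^{1/(1+\kappa)}$, and
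\[
\phi=\exp\min(0,Y_W-3R),\qquad\psi=\min(1,\max(0,Y_W-R/2)).
\]
As $k\geq1$, these functions have Lipschitz norms $O(R^2)$. The Fact gives
$\int\phi\dd m\geq e^{-CR^{1-\kappa}}$, while $\int\psi\dd m\to0$.

Start from a curve $\gamma$ near $W$ of height $\geq2R$. As long as the
height is $\geq R$, the drift accumulated in at most $n$ steps is at least
$-2cnR^{-\kappa}=-R/2$. The martingale part of $y_j$ has bounded increments.
By Doob's inequality, the height goes below $R$ before time $n$ with
probability $O(n/R^2)=o(1)$. Moreover, $\phi$ varies by a factor at most
$e^{D_1}$ along $\gamma$. Hence
$E_\gamma(\phi(\xx_0)\psi(\xx_n))\geq(1-o(1))\bar\phi(\gamma)$. On all the
other curves, $\phi\leq Ce^{-R}$. Therefore
$C_n(\phi,\psi)\geq\frac12\int\phi\dd m$ for large $n$. Since
$R^{1-\kappa}=(4cn)^\theta$, this proves the lower bound. \qed

\subsection{The polynomial case}

Write $\beta=\beta_*$. Let $\Omega_W$ be the event that $\gamma_0\notin K$ is
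near $W$, and let $Q_W(n)=\PP(\Omega_W,\tau>n)$. Decomposing according to the
last visit to $K$ before time $0$, we get
\[
Q_W(n)=\sum_{j\geq n}\PP(\gamma_0\in K,\
\gamma_1,\dots,\gamma_{j+1}\notin K\text{ are near }W).
\]
By Theorem \ref{thm_exc} with $s=0$, a Bessel wall satisfies
$Q_W(n)\sim A_Wn^{1-\beta_W}$. The other walls are negligible, by
\eqref{short}. Thus
\begin{equation}\label{tail}
\PP(\tau>n)\sim n^{1-\beta}\sum_{\beta_W=\beta}A_W .
\end{equation}
We may assume that $\phi$ and $\psi$ have zero integral. The estimates below
are uniform when their norms are bounded.

\emph{Fact: if $\Theta$ is $\boF_0$-measurable, with $E\Theta=0$ and
$|\Theta|\leq C$, then $E(\Theta\psi(\xx_n);\tau\leq n)=o(n^{1-\beta})$,
uniformly in $\Theta$.}
\begin{proof}
Let $u_j=P^j\bar\psi$. The expectation equals
$E(\Theta u_{n-\tau}(\gamma_\tau);\tau\leq n)$. Integrating the estimate of
Theorem \ref{thm_coup} in $\gamma'$ shows that $\sup_K|u_j|\to0$. The same
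theorem gives, for $\gamma,\gamma'\in K$,
\[
|u_j(\gamma)-u_j(\gamma')|\leq Cj^{-p},\qquad
|u_{j+1}(\gamma)-u_j(\gamma)|\leq Cj^{-p}.
\]
Fix $\gamma_*\in K$. On $\{\tau\leq n/2\}$, we replace
$u_{n-\tau}(\gamma_\tau)$ by $u_n(\gamma_*)$. By \eqref{tail}, the error is
at most
\[
Cn^{-p}E\min(1+\tau,n)\leq Cn^{-p+\max(2-\beta,0)}\ln n=o(n^{1-\beta}),
\]
thanks to the choice of $p$. What remains is
$u_n(\gamma_*)E(\Theta;\tau\leq n/2)=-u_n(\gamma_*)E(\Theta;\tau>n/2)$, which
is also $o(n^{1-\beta})$.

For fixed $L$, the event $\{n/2<\tau\leq n-L\}$ contributes at most
$Cn^{1-\beta}\sup_{j\geq L}\sup_K|u_j|$. The event $\{n-L<\tau\leq n\}$ has
probability $o(n^{1-\beta})$, by \eqref{tail}. We conclude by letting
$L\to\infty$. \qedfact
\end{proof}

\emph{Fact: if $\beta_W=\beta$, then
\[
E(\phi(\xx_0)\psi(\xx_n);\Omega_W,\tau>n)
=\bigl(I_W(\phi)I_W(\psi)+o(1)\bigr)Q_W(n).
\]}
\begin{proof}
Fix $L$. Up to an error $Cd^{-L}Q_W(n)$, we can replace $\phi(\xx_0)$ by
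$\phi_L=E(\phi(\xx_0)|\boF_L)$. We can then replace $\psi(\xx_n)$ by
$\bar\psi(\gamma_n)$. By \eqref{meanJ}, a curve near $W$ of height $\leq R$
returns to $K$ in time $CR^2$ with probability at least $1/2$. Hence, for
fixed $R$,
\[
\PP(\Omega_W,\tau>n,y_n\leq R)\leq2\PP(n<\tau\leq n+CR^2)=o(n^{1-\beta}).
\]
Near $W$, $\bar\psi$ tends to $I_W(\psi)$ when the height tends to infinity.
We can thus replace $\bar\psi(\gamma_n)$ by $I_W(\psi)$. It remains to show
that
\begin{equation}\label{last}
E(\phi_L-I_W(\phi);\Omega_W,\tau>n)=o(n^{1-\beta}).
\end{equation}
The second point of Theorem \ref{thm_exc} gives
$\PP(\Omega_W,y_0>R)\leq CQ_W(\lfloor R^2\rfloor)\leq CR^{2-2\beta}$. With
the first point, we deduce that
\[
\PP(\Omega_W,y_0<\epsilon\sqrt n,\tau>n)\leq
Cn^{-\beta}E(y_0^{2\beta};\Omega_W,y_0<\epsilon\sqrt n)
\leq C\epsilon^2n^{1-\beta}.
\]
The event $\Omega_W\cap\{y_0\geq\epsilon\sqrt n\}$ has probability
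$O_\epsilon(n^{1-\beta})$. On this event, the second point and the continuity
of the law of $\zeta$ give
$\PP(\tau>n|\boF_L)=\Xi(n/y_0^2)+o(1)$ uniformly, where
$\Xi(t)=\PP(\zeta>t)$. The main term is $\boF_0$-measurable, and
$E(\phi_L|\boF_0)=\bar\phi(\gamma_0)=I_W(\phi)+o(1)$. This event thus
contributes $o(n^{1-\beta})$. Letting $\epsilon\to0$, we get \eqref{last}.
\qedfact
\end{proof}

Let $l=\lceil\beta\ln n/\ln d\rceil$, and write
$C_n(\phi,\psi)=E(\phi(\xx_{-l})\psi(\xx_{n-l}))$. By \eqref{approx},
$\phi(\xx_{-l})$ differs from $\Theta=E(\phi(\xx_{-l})|\boF_0)$ by
$O(n^{-\beta})$. The first Fact shows that $\{\tau\leq n-l\}$ contributes
$o(n^{1-\beta})$. By \eqref{tail}, the complementary event coincides, up to
probability $o(n^{1-\beta})$, with the event that $K$ is not visited between
the times $-l$ and $n-l$. By stationarity,
\[
C_n(\phi,\psi)=E(\phi(\xx_0)\psi(\xx_n);\tau>n)+o(n^{1-\beta}).
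\]
The second Fact concludes the proof of Theorem \ref{thm_cor}. \qed

\section{Limit theorems}\label{sec_lim}

Let $\phi$ be $C^\infty$, with $\int\phi\dd m=0$. At a Bessel wall $W$, we
expand it in the coordinate $z$ of Paragraph \ref{par_normal}:
\[
\phi=\phi_0(\omega)+\phi_1(\omega)z+\dots+\phi_{k-1}(\omega)z^{k-1}+O(z^k).
\]
Let $j<k$ be the first index for which $e_W=\int\phi_j$ is nonzero, or $j=k$
if there is none. Set $q_W=2-j/k$ and $\alpha_W=2\beta_W/q_W$. Thus
$\alpha_W=\beta_W$ if the average of $\phi$ along $W$ is nonzero, while
$\alpha_W>2$ if $j=k$. Let $\alpha$ be the smallest $\alpha_W$, with
$\alpha=\infty$ if there is no Bessel wall. When $\alpha\leq2$, set
\[
c_\pm=\sum_{W:\ \alpha_W=\alpha,\ \pm e_W>0}\frac{H_W}{\Gamma(\alpha+1)}
\left(\frac{2|e_W|}{q_W^2\sigma_W^2}\right)^\alpha,
\]
so that $c_++c_->0$.

\begin{thm}\label{thm_lim}
The following convergences in distribution hold with respect to $m$, and with
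respect to any absolutely continuous probability measure on $U$.
\begin{itemize}
\item If $\alpha>2$, there is $\Sigma^2\geq0$ such that
$S_n\phi/\sqrt n\to\boN(0,\Sigma^2)$.
\item If $\alpha=2$, then $S_n\phi/\sqrt{n\ln n}\to\boN(0,c_++c_-)$.
\item If $\alpha<2$, then $S_n\phi/n^{1/\alpha}\to Z$, where
\begin{equation}\label{stable}
E(e^{itZ})=e^{-\Gamma(1-\alpha)\cos(\frac{\pi\alpha}2)|t|^\alpha
\left(c_++c_--i(c_+-c_-)\sgn(t)\tan\frac{\pi\alpha}2\right)} .
\end{equation}
\end{itemize}
\end{thm}

When $k=1$ at all Bessel walls, the proof applies to Lipschitz functions, and
the limit law depends on the averages along the neutral curves as in
\cite{Gou07}. When $k\geq2$, a smooth observable with zero average along the
curve can still have a stable limit, of index $2k\beta/(2k-j)$.

\begin{proof}
As in \cite{Gou07}, we induce away from the neutral curves. Fix
$\gamma_*\in K$, and let
\[
u=\sum_{n\geq0}\bigl(P^n\bar\phi-P^n\bar\phi(\gamma_*)\bigr).
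\]
By Theorem \ref{thm_coup}, this series converges and $|u|\leq CV^{1/p}$ (take
$p=2$ if $\kappa_*<1$). Since $P^n\bar\phi\to0$ pointwise, we have
$u-Pu=\bar\phi$. With the notation of \eqref{gordin}, the variables
\[
\Delta_n=D_n+\bar\phi(\gamma_n)+u(\gamma_{n+1})-u(\gamma_n)
\]
thus have zero conditional expectation given $\boF_n$.

We work under $\PP_K=\PP(\,\cdot\,|\gamma_0\in K)$. Let $0=t_0<t_1<\cdots$ be
the visits to $K$. Set $\boH_i=\boF_{t_i}$ and
$X_i=\sum_{t_i\leq n<t_{i+1}}\Delta_n$. The induced shift is ergodic, so that
$(X_i)$ is stationary and ergodic. By \eqref{short} and \eqref{meanJ},
$E(t_1|\boH_0)$ is bounded. By Proposition \ref{lyap},
$V(\gamma_{n\wedge t_1})$ is bounded in $L^1$, whence
$u(\gamma_{n\wedge t_1})$ is uniformly integrable. Optional stopping gives
$E(X_i|\boH_i)=0$.

Let $N_n=\#\{i\geq0:t_i<n\}$. Then $N_n/n\to\pi(K)$, and
\[
S_n\phi(\xx_0)-\sum_{i<N_n}X_i
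=O_n-O_0+u(\gamma_0)-u(\gamma_n)-\sum_{n\leq j<t_{N_n}}\Delta_j .
\]
Here $t_{N_n}$ is the first visit to $K$ at a time $\geq n$. Under $\PP$,
each term on the right has a law independent of $n$. The right side is
therefore tight under $\PP_K$, and it suffices to study $\sum_{i<N_n}X_i$.

Write $X_0=X'+\sum_{0<n<t_1}\bar\phi(\gamma_n)$. Then
$X'=\sum_{0\leq n<t_1}D_n+O(1)$, so that $E(X'^2|\boH_0)$ is bounded. We
estimate the other term according to the wall visited by the excursion.

Near a wall with $\kappa<1$, its conditional moments are bounded, by
\eqref{short}. Near a Bessel wall, $z^i=y^{-i/k}+O(1/y)$ along a curve of
height $y$. If $j=k$, then $|\bar\phi|\leq C/y$. Theorem \ref{thm_exc} with
$s=1$ then gives a conditional tail $O(t^{-2\beta_W})$, hence a bounded
second moment. If $j<k$, then
\[
\bar\phi=e_Wy^{-j/k}+O(y^{-(j+1)/k}).
\]
We apply Theorem \ref{thm_exc} from the curve $\gamma_1$, whose height is
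bounded. The main term, with $s=j/k$, has a tail of order $t^{-\alpha_W}$.
The error term, with $s=(j+1)/k$, has a tail of smaller order.

If $\alpha>2$, it follows that $E(X_0^2|\boH_0)$ is bounded. If
$\alpha\leq2$, the conditional tails of $X'$ are $o(t^{-2})$. Hence
$t^\alpha\PP_K(\pm X_0>t|\boH_0)$ is uniformly bounded, and it converges
almost surely to a limit whose expectation is $c_\pm/\pi(K)$. In all cases,
Lemma \ref{lem_mart} gives the desired convergence under $\PP_K$.

Eagleson's theorem (\cite{Eag}, \cite{Zwe}) states that, in an ergodic
probability preserving system, if Birkhoff sums divided by $B_n\to\infty$
converge in distribution under one absolutely continuous probability measure,
then they converge to the same limit under all of them. The convergence thus
holds under $\PP$, i.e.\ with respect to $m$. It also holds if $\omega_0$ is
given any absolutely continuous law. Corollary \ref{sync} then yields the
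statement for absolutely continuous measures on $U$.
\end{proof}

\section{Examples}\label{sec_ex}

\begin{thm}\label{thm_ex}
Let $1\leq j\leq k$ and $0<b<\epsilon$, with $\epsilon$ small enough in terms
of $k$. For
\[
f_\omega(x)=x-\epsilon x^{k+1}\cos2\pi\omega+bx^{k+1+j}-2\epsilon x^{2k+2},
\]
the map $T$ has an ergodic physical measure whose only wall is $\{x=0\}$. If
$j<k$, its mixing is stretched exponential, with $\theta=\frac{k-j}{k+j}$. If
$j=k$ and $b=(2k\beta+1)\epsilon^2/4$ with $\beta>1$, its mixing is
polynomial, with exponent $\beta$. (When $j=k$, the statement only concerns
these values of $b$.)
\end{thm}
\begin{proof}
We have $f_\omega(0)=0$, $f_\omega(1)<1$ and $0<f'_\omega<2$, so that $T$
satisfies our assumptions. The function $\cos2\pi\omega$ is orthogonal to its
compositions with $F^n$ for $n\geq1$, hence it is not a coboundary. Thus
$z=x$, and \eqref{ymap} reads
\[
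y\mapsto y+k\epsilon\cos2\pi\omega-kbz^j
+\frac{k(k+1)}2\epsilon^2z^k\cos^22\pi\omega+O(z^{k+1}).
\]
We get $\sigma^2=k^2\epsilon^2/2$. If $j<k$, then $\kappa=j/k$ and $c=kb>0$.
If $j=k$, then $\kappa=1$ and $c=kb-k(k+1)\epsilon^2/4$, which gives
$\frac12+\frac c{\sigma^2}=\beta$.

The construction of $\boS$ and of $V$ only uses this normal form and these
signs. We perform it for the curve $0$, with $\gamma^-=0$ and $\gamma^+=1$.
Starting from the constant curve $1$, the averages
$\frac1n\sum_{i<n}P^i\Phi(V)$ are bounded. Hence a limit point of the
averaged laws of $\gamma_i$ is a stationary measure different from the Dirac
mass at $0$. Let $\pi$ be an ergodic component with the same property.

We have $f_0(x)<x$ for $x>0$, and $f_\omega(x)\leq\lambda x$. For
$\gamma\in\boG$ and $l\leq n$, this gives
\[
T_0^n\gamma\leq\lambda^l\bigl(f_0^{n-l}(1)+Dd^{-l}\bigr).
\]
As $\lambda<d$, we get $T_0^n\gamma\to0$. Thus $0$ is the only invariant
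curve, and it belongs to $\supp\pi$. In particular, $\pi$ is not a Dirac
mass. Corollary \ref{sync} and Theorem \ref{thm_cor} conclude the proof.
\end{proof}

Every rational number in $(0,1)$ has the form $\frac{k-j}{k+j}$, and any
$\beta>1$ is allowed if $\epsilon$ is small. This completes the proof of the
theorem of the introduction.

\appendix

\section{Two probabilistic lemmas}\label{app}

The first lemma is a form of the drift criterion of \cite{DFMS}.

\begin{lem}\label{lem_drift}
Let $\Phi$ be positive, increasing, concave and $C^1$ on $[v_0,\infty)$, and
let $\Psi_t$ be the flow of $\dot v=\delta\Phi(v)$. Let $X_n\geq v_0$ be an
adapted process with $X_0$ constant. Let $\tau$ be a stopping time such that
$E(X_{n+1}|\boF_n)\leq X_n-\delta\Phi(X_n)$ on $\{n<\tau\}$. Then
$\PP(\tau\geq n)\leq X_0/\Psi_n(v_0)$.
\end{lem}

For $\Phi(v)=v^{1-1/p}$, we have $\Psi_n(v_0)\geq\delta'n^p$. For
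$\Phi(v)=v/(\ln v)^{2\kappa/(1-\kappa)}$, we have
$\ln\Psi_n(v_0)\geq\delta'n^{(1-\kappa)/(1+\kappa)}$.

\begin{proof}
The derivative $\Psi_t'(v)=\exp\int_0^t\delta\Phi'(\Psi_s(v))\dd s$ is
nonincreasing in $v$, so that $\Psi_t$ is concave. As $\Phi$ is increasing,
$\Psi_1(v-\delta\Phi(v))\leq v$ whenever $v-\delta\Phi(v)\geq v_0$. On
$\{n<\tau\}$, Jensen's inequality thus gives
\[
E(\Psi_{n+1}(X_{n+1})|\boF_n)\leq\Psi_{n+1}(X_n-\delta\Phi(X_n))
\leq\Psi_n(X_n).
\]
Hence $E\Psi_{n\wedge\tau}(X_{n\wedge\tau})\leq X_0$, which implies the
result.
\end{proof}

The second lemma is an instance of the principle of conditioning of
\cite{Jak}.

\begin{lem}\label{lem_mart}
In an ergodic probability preserving system, let $(\boH_i)$ be a stationary
filtration. Let $(X_i)$ be a stationary sequence such that $X_i$ is
$\boH_{i+1}$-measurable and $E(X_i|\boH_i)=0$. Let $N_n\leq n$ satisfy
$\{i<N_n\}\in\boH_i$, and $N_n/n\to\nu>0$ almost surely. Set
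$M_n=\sum_{0\leq i<N_n}X_i$.
\begin{enumerate}
\item If $E(X_0^2|\boH_0)$ is bounded, then
$M_n/\sqrt n\to\boN(0,\nu EX_0^2)$.
\item Let $\alpha\in(1,2]$. Assume that $t^\alpha\PP(\pm X_0>t|\boH_0)$ is
uniformly bounded, and tends almost surely to $p_\pm$ when $t\to\infty$. Set
$c_\pm=\nu Ep_\pm$. If $\alpha=2$, then
$M_n/\sqrt{n\ln n}\to\boN(0,c_++c_-)$. If $\alpha<2$, then $M_n/n^{1/\alpha}$
converges to the law \eqref{stable}.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B_n$ be the normalization. Fix $t$, and set
$\chi_{n,j}=E(e^{itX_j/B_n}|\boH_j)$. We have
$|e^{ix}-1-ix|\leq2\min(x^2,|x|)$, and the conditional mean of $X_j$
vanishes. The uniform bounds thus give $n|\chi_{n,j}-1|\leq C$.

We apply to the conditional law of $X_j$ the classical expansion at $0$ of
the characteristic function of a centered law with finite variance or with
power tails (\cite[Chapter XVII]{Fel}). It shows that $n(\chi_{n,j}-1)$
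converges almost surely, hence in $L^1$, to a stationary sequence $\ell_j$.
In the first case, $\ell_0=-\frac{t^2}2E(X_0^2|\boH_0)$. If $\alpha=2$, then
$\ell_0=-\frac{t^2}2(p_++p_-)$. If $\alpha<2$, then $\ell_0$ is the exponent
in \eqref{stable}, with $p_\pm$ instead of $c_\pm$. By stationarity and the
ergodic theorem, $\Pi_n=\prod_{j<N_n}\chi_{n,j}$ tends in probability to
$e^{\nu E\ell_0}$.

For large $n$, the variable $e^{itM_n/B_n}/\Pi_n$ is uniformly bounded, and
it is the final value of a martingale of mean $1$. Multiplying it by $\Pi_n$,
we obtain $E(e^{itM_n/B_n})\to e^{\nu E\ell_0}$.
\end{proof}

\end{document}
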